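\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title{A Test for Transient Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The binary test of Gottwald and Melbourne is known to miss chaotic transients. We keep the planar walks on which it is built, but measure their largest combined drift over a slowly growing number of random frequencies and an ensemble of random orbits. For every smooth three-dimensional flow and every Lipschitz observable, we prove that this test returns 1 if the observed signals have positive topological entropy and 0 if they do not. No chaotic attractor or mixing rate is assumed. For the Henon-Heiles and Lorenz systems it decides whether the flow itself has positive entropy, in any smooth time coordinate. The ensemble is exponentially large, and we show that it must be when the transients decay exponentially.
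\end{abstract}

\maketitle

\section{Introduction}

Gottwald and Melbourne \cite{gm} detect chaos by letting a measured signal drive a walk in the plane. A flow $\Phi_s$ and an observable $\phi$ produce the signals $f_x(s)=\phi(\Phi_sx)$, and the walk at frequency $\omega$ is
\begin{equation}
z(\omega,s,x)=p+iq=\int_0^s f_x(u)\,e^{i\omega u}\,du .
\end{equation}
The squared increment of $p$ over a lag $t$ is averaged along an infinite orbit to give $M(t)$, and the test returns $K=\lim\log M(t)/\log t$. Its authors proved that typically $K=0$ for smooth quasi-periodic signals, and that $K=1$ under hypotheses of mixing or hyperbolicity on an invariant measure \cite{valid,broad}.

Barrow and Levin \cite{bl} examined the test numerically on the Henon-Heiles and Lorenz systems. It marked the onset of sustained chaos in both. However, it missed the chaotic transients of the Lorenz system, and they also noted its dependence on the time coordinate. The first failure is built into the definition. If an orbit settles on an equilibrium $x_*$ then $M(t)\le4\phi(x_*)^2/\omega^2$, whatever happened on the way. The test can err in the other direction too. The horocycle flow has zero entropy and Lebesgue spectrum \cite{para}, so it gives $K=1$ on a set of frequencies of positive measure.

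We show here that both errors can be removed by asking a different question of the same walks. Let the phase space $U$ be a compact connected Riemannian manifold of dimension $d$, with a smooth ($C^\infty$) vector field that points strictly inward on the boundary, if there is one. Let $\phi$ be Lipschitz and put $\Delta=\max\phi-\min\phi$. Fix any band $I=[\omega_-,\omega_+]$ with $0<\omega_-<\omega_+$, and any $a>0$. Draw frequencies $\omega_1,\omega_2,\dots$ uniformly from $I$ and initial conditions $x_1,x_2,\dots$ uniformly from $U$, all independently. For records of integer length $t$ we use $N=\lceil e^{at}\rceil$ orbits and $m=m(t)$ frequencies, where
\begin{equation}
m\to\infty,\qquad \log m/\log t\to0 .
\label{slow}
\end{equation}
For example, $m=\lceil\log t\rceil$ will do. The diagnostic is
\begin{equation}
\kappa(t)=\frac{1}{t\sqrt m}\,\max_{i\le N}\ \max_{0\le s\le t}\ \sum_{j=1}^m|z(\omega_j,s,x_i)| .
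\end{equation}
The test returns $K_*=0$ if $\kappa(t)\to0$ and $K_*=1$ if $\liminf\kappa(t)>0$. Only the scalar records are needed.

We take chaos to mean positive topological entropy $h$, which does not distinguish attractors from saddles. The part of it visible to $\phi$ is
\begin{equation}
h_\phi=\lim_{\epsilon\to0}\ \limsup_{\ell\to\infty}\ \ell^{-1}\log\mathcal N(\ell,\epsilon)\ \le\ h ,
\end{equation}
where $\mathcal N(\ell,\epsilon)$ is the least number of signals needed to approximate every signal to within $\epsilon$ on $[0,\ell]$. This is the topological entropy of the time shift on the set of signals. By a horseshoe we mean a hyperbolic set on which the flow is a suspension of the shift on two symbols. We call $\phi$ {\it blind} to it if all its signals are time translates of one periodic function.

\head{Theorem} {\it The following hold with probability one.

(a) In any dimension,
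\begin{equation}
\limsup_{t\to\infty}\kappa(t)\le\frac{\Delta}{2}\sqrt{\frac{\pi h_\phi}{|I|}}\ .
\label{upper}
\end{equation}

(b) In any dimension, if there is a horseshoe to which $\phi$ is not blind, then $\liminf\kappa(t)\ge c_*\min(1,a)$, where $c_*>0$ does not depend on $a$.

(c) If $d=3$ then $K_*$ is defined for every flow and every observable, and $K_*=1$ if and only if $h_\phi>0$.

(d) If $d=3$ then, for an open dense set of observables, $K_*=1$ if and only if $h>0$. This remains true, with the same set, when the vector field is multiplied by any smooth positive function.}
\medskip

We will check that the conclusion of (d) holds for the usual coordinates of the Henon-Heiles and Lorenz systems. Notice that (a) also turns the output into a lower bound on the entropy.

The closest earlier result is due to McGoff and Nobel \cite{mn}. They showed that the signals of a map have positive entropy exactly when their largest correlation with Gaussian white noise grows linearly in time. Our Gaussian estimates follow theirs. Here, though, the probe is a quasi-periodic sum of a few sinusoids in a fixed band, and positive entropy alone does not force correlation with a prescribed probe \cite{ds}. Maps with horseshoes do correlate with every nontrivial weight \cite{ffrs,tal,hlt}, but in those results the observable may be chosen to suit the weight. We need a fixed observable, continuous time, and a correlation that stays bounded below as $m$ grows. Random frequencies already appear in the standard implementation of the $K$-test \cite{impl}. An ensemble test that sees transients was proposed by Hunt and Ott \cite{ho}; it requires the linearized equations.

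\section{Zero Entropy}

Subtracting a constant from $\phi$ changes each walk by a bounded amount and changes $\kappa$ by $O(\sqrt m/t)$. So we may assume $|\phi|\le\Delta/2$. All signals have a common Lipschitz constant.

Collect the frequencies into a single probe with phases $\theta=(\theta_1,\dots,\theta_m)$,
\begin{equation}
\xi_\theta(u)=m^{-1/2}\sum_{j=1}^m\cos(\omega_ju+\theta_j),\qquad\mbox{so that}\qquad
m^{-1/2}\sum_{j=1}^m|z(\omega_j,s,x)|=\max_\theta\int_0^s\xi_\theta f_x\,du .
\label{probe}
\end{equation}
We will compare it with the centred stationary Gaussian process $G$ whose covariance at lag $u$ is $(2|I|)^{-1}\int_I\cos(\omega u)\,d\omega$. This process is smooth, with $\E G^2\le1$ and $\E\dot G^2\le\omega_+^2$. Write $\langle\ ,\ \rangle$ for the inner product of $L^2[0,\ell]$ and $\hat g(\omega)=\int_0^\ell g(u)e^{i\omega u}du$. For real $g$, Plancherel's theorem gives
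\begin{equation}
v(g):=\E\langle G,g\rangle^2=\frac1{2|I|}\int_I|\hat g|^2d\omega\le\frac{\pi}{2|I|}\|g\|_2^2 .
\label{var}
\end{equation}
We use three standard facts about centred jointly Gaussian variables $X_1,\dots,X_n$ of variance at most $v$ \cite{blm}. First, $\E\max|X_i|\le\sqrt{2v\log2n}$. Second, ${\rm Var}(\max X_i)\le v$, which extends to countable families. Third is Sudakov's inequality: if $\E(X_i-X_j)^2\ge\delta^2$ for $i\ne j$, then $\E\max X_i$ is at least a universal constant times $\delta\sqrt{\log n}$.

The following lemma is in the spirit of the central limit theorems of Salem and Zygmund \cite{sz}. What matters is that it is uniform in the phases.

\head{Lemma 1} {\it For almost every sequence of frequencies, every integer $\ell\ge1$, every Lipschitz functional $F$ on $L^2[0,\ell]$, and any $n=n(t)$ with $\liminf n/t>0$,
\begin{equation}
\sup_\theta\Big|\frac1n\sum_{k=0}^{n-1}F\big(\xi_\theta(k\ell+\cdot)\big)-\E F(G)\Big|\to0 .
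\end{equation}}

\pf Write $\omega=(\omega_1,\dots,\omega_m)$ and fix integers $\ell$ and $D$. For nonzero $\nu\in\mathbb Z^m$, conditioning on all the frequencies but one shows that $\ell\,\nu\cdot\omega$ has a density modulo $2\pi$ bounded by a constant depending only on $I$. At most $(2m+1)^D$ vectors have $\sum|\nu_j|\le D$. By the Borel-Cantelli lemma, once $m$ is large all the nonzero ones satisfy
\begin{equation}
{\rm dist}(\ell\,\nu\cdot\omega,\,2\pi\mathbb Z)\ge m^{-D-2}.
\end{equation}
Fix frequencies for which this holds for all $\ell$ and $D$, and whose empirical distribution tends to the uniform one on $I$.

Let $Q(\theta)$ be a trigonometric polynomial of total degree at most $D$, and let $A$ be the sum of the moduli of its coefficients. Summing geometric series shows that $n^{-1}\sum_kQ(\theta+k\ell\omega)$ differs from the mean of $Q$ over the torus by at most $\pi Am^{D+2}/n$. By (\ref{slow}) this tends to zero if $A$ is bounded by a power of $m$. Note that $\xi_\theta(k\ell+\cdot)=\xi_{\theta+k\ell\omega}$.

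Take any sequence of phases $\theta(t)$ and consider the empirical distribution of the $n$ windows in $L^2[0,\ell]$. The choice $Q=\|\xi_\theta\|_2^2+\|\dot\xi_\theta\|_2^2$ shows that their mean square $H^1$ norm stays bounded. The distributions are therefore tight, with bounded second moments. The choice $Q=\langle\xi_\theta,g\rangle^D$ shows that the moments of each linear functional are asymptotically those obtained with independent uniform phases. With such phases $\langle\xi_\theta,g\rangle$ is a sum of independent centred terms of size $O(m^{-1/2})$, with total variance $(2m)^{-1}\sum_j|\hat g(\omega_j)|^2\to v(g)$. Its moments tend to the Gaussian ones. So every limit distribution is that of $G$. The bound on second moments gives convergence of the averages of $F$, and the phases were arbitrary. \fin

To prove (a), take
\begin{equation}
F(\xi)=\sup_{x\in U}|\langle\xi,f_x\rangle|\ \ge0 .
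\label{Fdef}
\end{equation}
Cut the integral in (\ref{probe}) into windows of length $\ell$. A time-shifted signal is again a signal, so each complete window contributes at most $F(\xi_\theta(k\ell+\cdot))$. The incomplete one contributes $O(\ell\sqrt m)$. Lemma 1 then gives $\limsup\kappa\le\E F(G)/\ell$. Now approximate the signals by $\mathcal N(\ell,\epsilon)$ of them. By (\ref{var}) each has $v\le\pi\Delta^2\ell/(8|I|)$, so
\begin{equation}
\E F(G)\le\frac\Delta2\sqrt{\frac{\pi\ell\,\log2\mathcal N(\ell,\epsilon)}{|I|}}+\epsilon\ell .
\label{EF}
\end{equation}
Letting $\ell\to\infty$ and then $\epsilon\to0$ proves (\ref{upper}).

\section{Horseshoes}

We now build a single orbit that resonates with the whole probe. The difficulty is one of timing. Each choice of route through a horseshoe shifts the phase of everything that follows, and these shifts must not be allowed to spoil the resonance.

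We need only a {\it binary coding}. This consists of maps $\Pi:\{0,1\}^{\mathbb Z}\to U$ and $\rho:\{0,1\}^{\mathbb Z}\to(0,\infty)$ such that
\begin{equation}
\Phi_{\rho(w)}\Pi(w)=\Pi(Sw),
\label{code}
\end{equation}
where $S$ is the left shift, and which are H\"older in the following sense. There are $C$ and $\lambda<1$ such that both maps differ by at most $C\lambda^n$ on sequences that agree for $|k|<n$. Every horseshoe has such a coding. We do not require $\Pi$ to be injective, and blindness is defined as before. Below, $C$ denotes constants that depend only on the flow, the coding, $\phi$ and $I$.

The zero sequence codes an orbit of period $P=\rho(0)$, with signal $g_0$. For a sequence $w$ with finitely many 1s, define the crossing times
\begin{equation}
t_k(w)=kP+\sum_{i<k}\big[\rho(S^iw)-P\big].
\end{equation}
Let $f_w$ be the signal, defined on the whole line, of the orbit that is at $\Pi(S^kw)$ at time $t_k(w)$. Moving $w$ one place to the right delays $f_w$ by exactly $P$. Two estimates follow by summing the H\"older bounds on $\rho$ and comparing the orbits one crossing at a time.

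\smallskip
(A) If $w_k=w'_k$ for all $k<j$, then for $k<j$ we have $|t_k(w)-t_k(w')|\le C\lambda^{j-k}$, and $|f_w-f_{w'}|\le C\lambda^{j-k}$ on $[t_k(w),t_{k+1}(w)]$.

(B) If $w_k=w'_k$ for all $k>j-n$, then $|f_w(t_j(w)+u)-f_{w'}(t_j(w')+u)|\le C\lambda^n$ for all $u\ge0$.
\smallskip

Let $\F$ be the countable family of signals $f_w$ with $w_k=0$ for $k<0$. Put $\rho_+=\max\rho$ and $\beta=\rho_+^{-1}\log(1/\lambda)$. The next lemma is a form of Bowen's specification property \cite{bowen}, in which the delay is known before the continuation is chosen.

\head{Lemma 2} {\it For each $\epsilon>0$ there is an $s_*$ with the following property. Given $f\in\F$ and $\tau\ge0$ there is a delay $s\in[0,s_*]$ such that, for every $f'\in\F$, some $f''\in\F$ satisfies
\begin{equation}
|f''(u)-f(u)|\le\epsilon e^{-\beta(\tau-u)}\quad(u\le\tau),\qquad
|f''(\tau+s+u)-f'(u)|\le\epsilon\quad(u\ge0).
\end{equation}}

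\pf Let $f=f_w$ and $f'=f_{w'}$. Let $j$ be the first index with $t_j(w)>\tau$; it is bounded below independently of $w$. Take $n$ large and put $J=j+3n\ge0$. Let $w^*$ agree with $w$ for $k<j+n$ and vanish from there on. Let $w''$ agree with $w^*$ for $k<J$, with $w''_{J+k}=w'_k$ for $k\ge0$. Put $f''=f_{w''}$.

If $u\le\tau$ lies in $[t_k(w),t_{k+1}(w))$ then $k<j$ and $\tau-u\le(j-k)\rho_+$. So (A) gives $|f''(u)-f(u)|\le C\lambda^ne^{-\beta(\tau-u)}$.

Estimate (A) also gives $t_{J-n}(w'')=t_{J-n}(w^*)+O(\lambda^n)$ and $t_{-n}(w')=-nP+O(\lambda^n)$. The sequences $S^Jw''$ and $w'$ agree for $k\ge-2n$. Applying (B) at the index $-n$ therefore yields
\begin{equation}
f''\big(t_{J-n}(w^*)+nP+u\big)=f'(u)+O(\lambda^n),\qquad u\ge0 .
\end{equation}
The delay $s=t_{J-n}(w^*)+nP-\tau$ does not depend on $w'$, and it lies in $[0,(3n+2)\rho_+]$ when $n$ is large. Finally choose $n$ so that the errors $O(\lambda^n)$ are below $\epsilon$. \fin

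We call $f''$ the splice of $f'$ onto $f$ at time $\tau$. Suppose splices are made in succession at times spaced by $L$, where $e^{-\beta L}\le1/2$. Then all those made from time $\tau$ onwards change the signal before $\tau$ by at most $2\epsilon$ in total.

\head{Lemma 3} {\it If $\phi$ is not blind to the coding, there is a $c>0$ such that $\E\sup_{f\in\F}\langle G,f\rangle\ge c\ell$ for all large $\ell$.}

\pf Some $f_w$ is not $P$-periodic. Otherwise each $f_w$, being asymptotic to $g_0$ in the past, would equal $g_0$. Sequences with finitely many 1s are dense and the translates of $g_0$ form a compact set, so $\phi$ would be blind.

For such a $w$ put $f^0=f_w$ and $f^1=f_w(\cdot-P)$. Comparing with the zero sequence in (A) and (B) shows that the nonzero function $f^0-f^1$ decays exponentially in both directions. Its Fourier transform is analytic on the real line, and so cannot vanish throughout $I$. Hence there is a real Schwartz function $\psi$, whose transform has modulus at most 1 and support in $I\cup(-I)$, and a time $u_0$, such that
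\begin{equation}
|\psi*(f^0-f^1)(u_0)|=4\eta>0 .
\end{equation}
Choose $R$ with $\Delta\int_{|u|>R}|\psi|\le\eta$. By moving $w$ to the right we arrange that $f^0,f^1\in\F$ and $u_0\ge R$. Take $\epsilon=\eta/(6\|\psi\|_1)$ in Lemma 2, and $L\ge s_*+u_0+R$ with $e^{-\beta L}\le1/2$.

Start from $g_0$. At each of the times $0,L,\dots,(n-1)L$, where $n=\lfloor\ell/L\rfloor$, replace every signal by its two splices with $f^0$ and $f^1$. This produces $2^n$ signals $f\in\F$. Filter them to give $y_f=\psi*(1_{[0,\ell]}f)$. If two of them branched at time $\tau$ with delay $s$, they follow $f^0$ and $f^1$ respectively to within $3\epsilon$ on $\tau+s+[u_0-R,u_0+R]$. At time $\tau+s+u_0$ their filtered versions therefore differ by at least
\begin{equation}
4\eta-6\epsilon\|\psi\|_1-2\eta=\eta .
\end{equation}

We convert this into separation in $L^2$ by counting, as in \cite{mn}. The $y_f$ are bounded and Lipschitz, uniformly in $\ell$. Lay a grid on $[0,\ell]$ with a fixed mesh $\delta$ over which each varies by at most $\eta/10$. Fix one of them, $y_*$, and consider those $y$ with $\|y-y_*\|_{L^2(\mathbb R)}^2\le\zeta\ell$. For each such $y$, at most $100\zeta\ell/(\eta^2\delta)$ grid points have $|y-y_*|>3\eta/10$. Record these points, and which cell of width $\eta/10$ contains the value of $y$ at each of them. Two functions with the same record differ by at most $8\eta/10$ on $[0,\ell]$, so the record determines $y$. The exponential growth rate in $\ell$ of the number of records tends to zero with $\zeta$. Fix $\zeta>0$ so that there are at most $2^{n/2}$ records when $\ell$ is large.

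We can now select $2^{n/2}$ signals whose filtered versions have mutual squared distance greater than $\zeta\ell$. By Plancherel's theorem any two of them satisfy
\begin{equation}
v(f-f')\ge\frac{\pi}{2|I|}\,\|y_f-y_{f'}\|_{L^2(\mathbb R)}^2\ge\frac{\pi\zeta\ell}{2|I|}.
\end{equation}
Sudakov's inequality completes the proof. \fin

We turn to the proof of (b). With $c$ from Lemma 3, take $\epsilon=c/24$ in Lemma 2, which fixes $s_*$. For $\xi\in L^2[0,\ell]$ define
\begin{equation}
W_s(\xi)=\sup_{f\in\F}\int_0^{\ell-s_*}\xi(s+u)f(u)\,du,\qquad W(\xi)=\inf_{0\le s\le s_*}W_s(\xi).
\end{equation}
The functional $W$ is Lipschitz. It is the correlation that can be secured in one window whatever the delay turns out to be.

The unknown delay costs very little. By stationarity and Lemma 3, $\E W_s(G)\ge c(\ell-s_*)$ for every $s$. By (\ref{var}), ${\rm Var}\,W_s(G)\le C\ell$. Also $|W_s(G)-W_{s'}(G)|\le C|s-s'|\int_0^\ell|\dot G|$. Take $J=\lceil\sqrt\ell\,\rceil$ equally spaced delays, and bound the largest of the $J$ fluctuations by the root of the sum of their squares. This gives
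\begin{equation}
\E W(G)\ge c(\ell-s_*)-C\sqrt{J\ell}-Cs_*\ell/J\ \ge\ c\ell/2
\label{EW}
\end{equation}
for large $\ell$.

Now use the probe $\xi$ with all phases zero, and write $\xi^k=\xi(k\ell+\cdot)$. Fix $0<\alpha\le1$ and put $n=\lfloor\alpha t/\ell\rfloor$. Start from $g_0$. At each time $k\ell$, for $k=0,\dots,n-1$, Lemma 2 supplies a delay $s$. We then splice on a signal that attains $W_s(\xi^k)$ to within 1. The final signal $f$ follows this choice to within $3\epsilon$ on all of the $k$th window, apart from a set of length $s_*$. By the Cauchy-Schwarz inequality,
\begin{equation}
\int_{k\ell}^{(k+1)\ell}\xi f\,du\ \ge\ W(\xi^k)-1-\Big(3\epsilon\sqrt\ell+\tfrac12\Delta\sqrt{s_*}\Big)\|\xi^k\|_2 .
\end{equation}
Average over $k$, using Lemma 1, (\ref{EW}) and $\E\|G\|_2\le\sqrt\ell$. The lower limit of the average is at least $3c\ell/8-1-\frac12\Delta\sqrt{s_*\ell}$. Fix the integer $\ell$ so large that this exceeds $c\ell/4$. For all large $t$ we have then found a point $x\in U$, depending on $t$, with
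\begin{equation}
\int_0^{n\ell}\xi f_x\,du\ge cn\ell/4 .
\label{res}
\end{equation}

It remains to find this orbit in the ensemble. Cover $U$ by $O(e^{at/2})$ balls of diameter $e^{-at/2d}$, each with volume at least a constant times $e^{-at/2}$. The probability that one of them contains no sample point is doubly exponentially small in $t$. So, almost surely for all large $t$, every point of $U$ lies within $e^{-at/2d}$ of some $x_i$ with $i\le N$. Choose $\Lambda\ge1$ such that distances grow no faster than $e^{\Lambda s}$, and set $\alpha=\min\{1,a/(4d\Lambda)\}$. The signal of the sample point nearest to $x$ is within $Ce^{-at/4d}$ of $f_x$ on $[0,\alpha t]$. Since $|\xi|\le\sqrt m$, it satisfies (\ref{res}) up to $o(1)$. By (\ref{probe}), $\liminf\kappa\ge c\alpha/4$. This proves (b), and proves it for any binary coding to which $\phi$ is not blind.

\section{Three Dimensions}

In three dimensions an ergodic measure $\mu$ of positive entropy has one positive and one negative Lyapunov exponent, by Ruelle's inequality \cite{ruelle}. We use two known consequences for smooth flows on closed three-manifolds. Both allow the flow to have equilibria.

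\smallskip
(i) The flow has a horseshoe. This is the theorem of Katok \cite{katok}, extended to flows by Lian and Young \cite{ly}.

(ii) There are an irreducible countable Markov shift $\Omega$, a H\"older function $\rho$ on $\Omega$ bounded away from zero and infinity, and a H\"older map $\Pi$ from $\Omega$ to the manifold, such that (\ref{code}) holds and the orbits through $\Pi(\Omega)$ have full $\mu$-measure. Periodic sequences code closed orbits.
\smallskip

Statement (ii) comes from the finite-to-one coding of hyperbolic measures, proved in \cite{bcl} for flows without equilibria and in \cite{bclly,liliu} in general. The measure lifts to an ergodic measure of the coding, which is carried by one irreducible component. If $U$ has a boundary, we cut off the vector field in a collar and extend it by zero to a closed manifold. This creates no closed orbits. Periodic sequences are dense in both codings, so the coded orbits lie in $U$ and are orbits of the original flow.

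To prove (c), note that (a) gives $K_*=0$ when $h_\phi=0$. Suppose $h_\phi>0$. By the variational principle, the shift on signals has an ergodic measure of positive entropy. It is the image of an ergodic measure $\mu$ of the flow, which also has positive entropy. Apply (ii), and fix a vertex of the graph of $\Omega$ and a loop $A$ at that vertex. For any other loop $B$ there, the substitution $0\mapsto A$, $1\mapsto B$ defines a binary coding.

Suppose $\phi$ were blind to all of these codings. Then every periodic sequence through the vertex would give a translate of the signal of $A$. Such sequences are dense, so the same would hold on all of $\Pi(\Omega)$. The image of $\mu$ would live on one periodic signal and have zero entropy, a contradiction. So $\phi$ is not blind to one of the codings, and $K_*=1$ by the previous section.

For (d), multiply the vector field by a smooth positive function. Orbits and return maps are unchanged, and so are horseshoes. By (i) and the variational principle, $h>0$ exactly when there is a horseshoe, so this property is independent of the time coordinate. (Motter \cite{motter} makes the corresponding point for Lyapunov exponents.) If $h=0$ then (a) gives $K_*=0$ in every time coordinate. If $h>0$, fix a horseshoe and two closed orbits in it. The observables with different maxima on these two orbits form an open dense set in the Lipschitz norm. None of them is blind in any time coordinate, so (b) applies. This completes the proof of the Theorem.

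For a particular system we need a criterion that can be checked by hand.

\head{Lemma 4} {\it Let $d=3$, and let the flow and $\phi$ be real analytic. Suppose that for every real $c$ the set of turning points $T_c=\{\phi=c,\ \dot\phi=0\}$ has dimension at most one. Then in every smooth time coordinate $K_*=1$ if and only if $h>0$.}

\pf It suffices to show that $\phi$ is not blind to any horseshoe in any time coordinate. If it were, and $c$ were the maximum of the periodic signal, then every orbit of the horseshoe would meet $T_c$. Take a small open analytic disc $\Sigma$, transverse to the flow, that meets the horseshoe. The pairs $(x,s)\in T_c\times\mathbb R$ with $\Phi_sx\in\Sigma$ form an analytic set of dimension at most one. So the orbits through $T_c$ meet $\Sigma$ in a countable union of points and compact regular arcs. By Baire's theorem, one of these contains a nonempty relatively open part of the section of the horseshoe. But each point of that section is a limit of others along its stable curve, and also along its unstable curve. These curves are transverse, while a regular arc has only one tangent. \fin

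\section{Henon-Heiles}

The Henon-Heiles Hamiltonian \cite{hh} is
\begin{equation}
H=\tfrac12\big(p_x^2+p_y^2+x^2+y^2\big)+x^2y-\tfrac13y^3 .
\end{equation}
For $0<H<1/6$ we take $U$ to be the bounded component of the energy surface, which is a closed analytic three-manifold. For $\phi=x$, the observable used in \cite{bl}, the turning points satisfy
\begin{equation}
x=c,\qquad p_x=0,\qquad \tfrac12p_y^2+\tfrac12y^2+c^2y-\tfrac13y^3=H-\tfrac12c^2 .
\end{equation}
This is a plane algebraic curve, and the same is true for $\phi=y$. By Lemma 4, at each of these energies $K_*=1$ exactly when the energy surface has positive topological entropy. The chaotic orbits need not fill a set of positive volume. So $K_*$ reports that chaos exists, whereas the transition seen in \cite{bl} concerns particular orbits.

Conservative systems also explain why many frequencies are needed. An integrable flow has a continuum of tori, and one of them may resonate with any given $\omega_j$. A single walk can then drift linearly although there is no chaos. However, one torus can match only a bounded number of random frequencies.

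\head{Proposition 1} {\it If $\|D\Phi_s\|$ grows at most polynomially in $s$, then almost surely $\kappa(t)=O(m^{-1/2})$.}

\pf There is an integer $D$ such that, for large $t$, some $t^D$ pairs $(s,x)$ approximate all values of $z(\omega,s,x)$ with $s\le t$ to within 1, uniformly in $\omega$. For each pair, Plancherel's theorem shows that a random frequency has $|z|>t/m$ with probability at most $Cm^2/t$. The probability that some pair has $D+3$ such frequencies among the first $m$ is at most $t^D(Cm^3/t)^{D+3}$, which is summable in $t$. So eventually $\sum_j|z(\omega_j,s,x)|\le(D+2)\Delta t/2+t+m$ for all $x$ and all $s\le t$. \fin

This covers free motion on a flat torus, and also the horocycle flow that misleads the $K$-test. For such flows the summed drift speed stays bounded. In the presence of a visible horseshoe it grows like $\sqrt m$.

\section{Lorenz}

Consider the Lorenz equations \cite{lorenz} with any positive $\sigma$, $b$ and $r$,
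\begin{equation}
\dot X=\sigma(Y-X),\qquad\dot Y=rX-Y-XZ,\qquad\dot Z=XY-bZ .
\end{equation}
The function $V=rX^2+\sigma Y^2+\sigma(Z-2r)^2$ has $\dot V=-2\sigma(rX^2+Y^2+bZ^2-2brZ)$, so a large ellipsoid $V\le{\rm const}$ serves as $U$. The turning sets of $X$, $Y$ and $Z$ are
\begin{equation}
\{X=Y=c\},\qquad\{Y=c,\ X(r-Z)=c\},\qquad\{Z=c,\ XY=bc\}.
\end{equation}
Each has dimension one. By Lemma 4, any one coordinate gives $K_*=1$ at exactly those parameters for which the flow has positive topological entropy, in any smooth time coordinate.

For $\sigma=10$ and $b=8/3$, Kaplan and Yorke \cite{ky} found a non-attracting chaotic set between $r\simeq13.9$ and $r\simeq24.06$. This is the range in which the $K$-test was found to fail \cite{bl}. Wherever such a set is present with positive entropy, $K_*=1$. This holds even if every sampled orbit eventually comes to rest, and so has $K=0$ and a negative Lyapunov exponent. We do not prove anything here about the endpoints of the range.

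The price is the size of the ensemble. For transients with a positive escape rate it cannot be lowered.

\head{Proposition 2} {\it Let $U_0\subset U$ be a compact forward invariant set of zero entropy, such as a small trapping neighbourhood of the stable equilibria. Suppose the volume of initial conditions that have not entered $U_0$ by time $s$ is at most $Ce^{-\gamma s}$, with $\gamma>0$. Then almost surely
\begin{equation}
\limsup_{t\to\infty}\kappa(t)\le\frac a\gamma\,\frac\Delta2\sqrt{\frac{\pi h_\phi}{|I|}}\ .
\end{equation}
If instead the number of orbits satisfies $\log N=o(t)$, then $\kappa(t)\to0$.}

\pf Take $\alpha>a/\gamma$. The probability that some sampled orbit is outside $U_0$ at time $\alpha t$ is $O(e^{(a-\gamma\alpha)t})$, so almost surely this happens for only finitely many $t$. Repeat the proof of (a). Bound the first $\lceil\alpha t/\ell\rceil$ windows by the functional $F$ of (\ref{Fdef}), and the rest by the functional $F_0\ge0$ in which $U$ is replaced by $U_0$. Lemma 1 gives
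\begin{equation}
\limsup\kappa\le\alpha\,\E F(G)/\ell+\E F_0(G)/\ell .
\end{equation}
Apply (\ref{EF}) to both terms. The second vanishes in the limit because $U_0$ has zero entropy. Now let $\alpha$ decrease to $a/\gamma$. A subexponential ensemble is eventually contained in the exponential one for every $a>0$, which gives the last statement. \fin

Together with (b), this shows that for a visible horseshoe with exponentially decaying transients, $\kappa$ is eventually bounded above and below by constant multiples of $a$, when $a\le1$. Any exponential rate of sampling reveals the saddle, and no slower rate does.

\section{Summary}

The walks of the $K$-test contain enough information to detect transient chaos. For every smooth three-dimensional flow their largest combined drift obeys a zero-one law, and the outcome is 1 exactly when the observed signals have positive topological entropy. For generic observables, and for the coordinates of the Henon-Heiles and Lorenz systems, the verdict is a property of the flow alone and survives any smooth change of time coordinate. In all dimensions the test gives no false positives, detects every horseshoe to which the observable is not blind, and bounds the entropy from below.

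There are limits to these results. They are asymptotic, and we have given no rate of convergence and made no numerical trial. The full equivalence is proved only in three dimensions. The changes of time must be regular on a compact phase space, which excludes the singular ones met in some cosmological models. Finally, the new test is a statement about the system and not about one orbit, so the original test remains the cheaper guide to whether a given orbit stays chaotic.

\begin{thebibliography}{99}
\bibitem{gm} G. A. Gottwald and I. Melbourne, Proc. R. Soc. Lond. A {\bf 460}, 603 (2004).
\bibitem{valid} G. A. Gottwald and I. Melbourne, Nonlinearity {\bf 22}, 1367 (2009).
\bibitem{broad} G. A. Gottwald and I. Melbourne, J. Phys. A {\bf 49}, 174003 (2016).
\bibitem{bl} J. D. Barrow and J. Levin, {\it A test of a test for chaos}, arXiv:nlin/0303070.
\bibitem{para} O. S. Parasyuk, Uspekhi Mat. Nauk {\bf 8}(3), 125 (1953).
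\bibitem{mn} K. McGoff and A. B. Nobel, {\it Empirical risk minimization and complexity of dynamical models}, Ann. Statist. {\bf 48}, 2031 (2020).
\bibitem{ds} T. Downarowicz and J. Serafin, {\it A strictly ergodic, positive entropy subshift uniformly uncorrelated to the M\"obius function}, arXiv:1902.04162.
\bibitem{ffrs} A. Fan, S. Fan, V. V. Ryzhikov and W. Shen, {\it Bohr chaoticity of topological dynamical systems}, Math. Z. {\bf 302}, 1127 (2022).
\bibitem{tal} M. Tal, {\it Some remarks on the notion of Bohr chaos and invariant measures}, arXiv:2109.04531.
\bibitem{hlt} X. Hou, W. Lin and X. Tian, {\it Bohr chaoticity, semi-horseshoes and full-entropy abundance}, arXiv:2604.05713.
\bibitem{impl} G. A. Gottwald and I. Melbourne, SIAM J. Appl. Dyn. Syst. {\bf 8}, 129 (2009).
\bibitem{ho} B. R. Hunt and E. Ott, Chaos {\bf 25}, 097618 (2015).
\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart, {\it Concentration Inequalities} (Oxford University Press, 2013).
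\bibitem{sz} R. Salem and A. Zygmund, Acta Math. {\bf 91}, 245 (1954).
\bibitem{bowen} R. Bowen, Amer. J. Math. {\bf 94}, 1 (1972).
\bibitem{ruelle} D. Ruelle, Bol. Soc. Brasil. Mat. {\bf 9}, 83 (1978).
\bibitem{katok} A. Katok, Publ. Math. IH\'ES {\bf 51}, 137 (1980).
\bibitem{ly} Z. Lian and L.-S. Young, J. Amer. Math. Soc. {\bf 25}, 637 (2012).
\bibitem{bcl} J. Buzzi, S. Crovisier and Y. Lima, {\it Symbolic dynamics for large non-uniformly hyperbolic sets of three dimensional flows}, arXiv:2307.14319.
\bibitem{bclly} J. Buzzi, S. Crovisier, Y. Lima, C. Luo and D. Yang, {\it Symbolic dynamics for non-uniformly hyperbolic flows}, arXiv:2608.14095.
\bibitem{liliu} M. Li and X. Liu, {\it Thermodynamic formalism for singular flows}, arXiv:2604.26936.
\bibitem{motter} A. E. Motter, Phys. Rev. Lett. {\bf 91}, 231101 (2003).
\bibitem{hh} M. H\'enon and C. Heiles, Astron. J. {\bf 69}, 73 (1964).
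\bibitem{lorenz} E. N. Lorenz, J. Atmos. Sci. {\bf 20}, 130 (1963).
\bibitem{ky} J. L. Kaplan and J. A. Yorke, Commun. Math. Phys. {\bf 67}, 93 (1979).
\end{thebibliography}

\end{document}
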